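\documentclass[11pt,a4paper]{article}

\usepackage[a4paper, total={5.7in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{Self-avoiding tours and path-decompositions\\ of eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the directed version of the H\"aggkvist--Kriesell conjecture: every eulerian digraph with minimum outdegree at least $6\ell^4$ has an eulerian tour in which any $\ell$ consecutive arcs form a path. We use this to settle the path case of the Bar\'at--Thomassen problem for eulerian digraphs. An oriented path decomposes all sufficiently highly connected eulerian digraphs of admissible size if and only if it is directed. When connectivity is replaced by minimum outdegree, the same characterization holds among all oriented trees. The main tool is a local lemma for eulerian tours, which avoids any sparse family of short segments and needs no assumption on arc-connectivity.
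\end{abstract}

\section{Introduction}\label{sec:intro}

Digraphs in this paper are finite and have no loops or parallel arcs, but they may contain pairs of opposite arcs. Their walks, trails, paths and cycles are directed. An \emph{oriented tree} or \emph{oriented path}, on the other hand, is an arbitrary orientation of a tree or of a path. A digraph is \emph{eulerian} if it is connected and each vertex $v$ has equal indegree and outdegree; this common value is denoted by $d(v)$. We regard an eulerian tour as a cyclic ordering of the arcs, and we call a trail formed by consecutive arcs of the tour a \emph{segment}. The tour is \emph{$\ell$-step self-avoiding} if none of its segments with at most $\ell$ arcs visits a vertex twice.

For undirected graphs, the existence of such tours under a degree condition was conjectured by H\"aggkvist \cite{H} and by Kriesell (see \cite{Le}). The $4$-edge-connected case is due to Bensmail, Harutyunyan, Le and Thomass\'e \cite{BHLT}, and the general case to Le.

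\begin{theorem}[\cite{Le}]\label{thm:le}
For each $\ell$, all simple eulerian graphs of sufficiently large minimum degree have an $\ell$-step self-avoiding eulerian tour.
\end{theorem}

The proofs in \cite{BHLT,Le} join short paths at whichever ends are convenient, so they do not respect a prescribed orientation. This leaves the following stronger question.

\begin{problem}\label{prob:tour}
Does every eulerian digraph whose minimum outdegree is large in terms of $\ell$ have an $\ell$-step self-avoiding eulerian tour?
\end{problem}

Our main result answers it with a polynomial bound.

\begin{theorem}\label{thm:main}
For every positive integer $\ell$, every eulerian digraph with minimum outdegree at least $6\ell^4$ has an $\ell$-step self-avoiding eulerian tour.
\end{theorem}

Applied to an eulerian orientation, Theorem \ref{thm:main} shows that minimum degree $12\ell^4$ is enough in Theorem \ref{thm:le}. We do not expect the exponent to be optimal; complete digraphs show that outdegree at least $\ell$ is needed. Cutting the tour into pieces gives the following.

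\begin{corollary}\label{cor:paths}
Let $D$ be an eulerian digraph with minimum outdegree at least $6\ell^4$, and let $\ell_1,\dots,\ell_t\in\{1,\dots,\ell\}$ add up to the number of arcs of $D$. Then the arcs of $D$ can be partitioned into directed paths of lengths $\ell_1,\dots,\ell_t$.
\end{corollary}

A \emph{$T$-decomposition} of a graph or digraph is a partition of its edges or arcs into copies of $T$. Bar\'at and Thomassen \cite{BT} conjectured that, for each tree $T$, high edge-connectivity and divisibility of the number of edges together force a $T$-decomposition. This was proved for paths by Botler, Mota, Oshiro and Wakabayashi \cite{BMOW}, and for all trees by Bensmail, Harutyunyan, Le, Merker and Thomass\'e \cite{BHLMT}. For paths, bounded edge-connectivity suffices when the minimum degree is large \cite{BHLT,KT}.

In a digraph, a large imbalance between indegrees and outdegrees can rule out a decomposition whatever the connectivity. The natural directed question is therefore about eulerian digraphs.

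\begin{problem}\label{prob:tree}
For which oriented trees $T$ with $m$ arcs does high arc-connectivity, or even high minimum outdegree alone, force a $T$-decomposition of every eulerian digraph whose number of arcs is divisible by $m$?
\end{problem}

We know of no earlier treatment of Problems \ref{prob:tour} and \ref{prob:tree} for general $\ell$ and $m$. The closest directed result that we know is that of Knierim, Larcher and Martinsson \cite{KLM}, who decompose an eulerian digraph of order $n$ and average degree $d$ into at most $n(\log d+1)$ paths, without control of their individual lengths.

We solve the minimum outdegree version of Problem \ref{prob:tree} for all oriented trees.

\begin{theorem}\label{thm:degree}
Let $T$ be an oriented tree with $m\ge1$ arcs. The following are equivalent.
\begin{itemize}
\item There is an integer $\delta$ such that every eulerian digraph with minimum outdegree at least $\delta$ and number of arcs divisible by $m$ has a $T$-decomposition.
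\item $T$ is a directed path.
\end{itemize}
\end{theorem}

We also solve the connectivity version for all oriented paths and for all oriented trees of prime power size. A digraph is \emph{$k$-arc-strong} if it stays strongly connected whenever fewer than $k$ arcs are deleted.

\begin{theorem}\label{thm:conn}
Let $T$ be an oriented tree with $m\ge1$ arcs, and suppose that $T$ is an oriented path or that $m$ is a prime power. The following are equivalent.
\begin{itemize}
\item There is an integer $k$ such that every $k$-arc-strong eulerian digraph with number of arcs divisible by $m$ has a $T$-decomposition.
\item $T$ is a directed path.
\end{itemize}
\end{theorem}

For the remaining trees we obtain a necessary condition (Lemma \ref{lem:levels}), but not a characterization, in the connectivity version.

Theorem \ref{thm:main} follows from a general statement about forbidden segments. The \emph{weight} of a walk $W=v_0v_1\dots v_k$ in an eulerian digraph is
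\[
w(W)=\prod_{i=1}^{k-1}\frac1{d(v_i)},
\]
and $v_1,\dots,v_{k-1}$ are its \emph{internal} vertices. In particular, a single arc has weight $1$.

\begin{theorem}\label{thm:tool}
Let $\ell\ge2$ and let $D$ be an eulerian digraph with minimum outdegree at least $\ell(\ell+1)$. Let $\BB$ be a family of trails of $D$, each having between $2$ and $\ell$ arcs and pairwise distinct internal vertices. If
\[
\sum_{B\in\BB:\ a\in B}w(B)\le\frac1{8\ell^2}
\]
for every arc $a$, then $D$ has an eulerian tour with no segment in $\BB$.
\end{theorem}

When all members of $\BB$ have two arcs, we are in the classical setting of compatible eulerian tours \cite{FJ,J}. As in \cite{Le}, we work with tours that are only required to behave well away from a set of dummy arcs. We count these tours by an induction in the style of Rosenfeld \cite{R} and of Wanless and Wood \cite{WW}.

Section \ref{sec:pre} contains notation and two elementary facts. In Section \ref{sec:main} we assume Theorem \ref{thm:tool} and derive Theorems \ref{thm:main}, \ref{thm:degree} and \ref{thm:conn}. Theorem \ref{thm:tool} is proved in Section \ref{sec:tool}.

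\section{Preliminaries}\label{sec:pre}

We write $A(D)$ for the arc set of a digraph or trail $D$. The weights defined above are the probabilities of a random walk that is grown in both directions from a given arc.

\begin{proposition}\label{prop:walks}
Let $a$ be an arc of an eulerian digraph and let $1\le i\le k$. The walks with $k$ arcs whose $i$-th arc is $a$ have total weight $1$.
\end{proposition}

\begin{proof}
A walk with at least one arc that ends at $v$ has $d(v)$ extensions by one arc at its end, and each has $1/d(v)$ times its weight. Since indegrees equal outdegrees, the same is true of extensions at the beginning. Start from $a$, and extend $i-1$ times backwards and $k-i$ times forwards.
\end{proof}

Let $T$ be an oriented tree. There is a unique way of giving its vertices integer \emph{heights}, the smallest being $0$, such that the head of each arc is one higher than its tail. The \emph{level} of an arc is the height of its tail. We say that $T$ is \emph{uniform modulo $q$} if every residue class modulo $q$ contains the levels of the same number of arcs.

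\begin{proposition}\label{prop:uniform}
Let $T$ be an oriented tree with $m\ge2$ arcs which is uniform modulo every prime power dividing $m$. If $m$ is a prime power or $T$ is an oriented path, then $T$ is a directed path.
\end{proposition}

\begin{proof}
If $m$ is a prime power, then $T$ is uniform modulo $m$, so its arcs have distinct levels. As $T$ is connected, these levels are $0,\dots,m-1$. Each of the heights $0,\dots,m$ is then taken by exactly one of the $m+1$ vertices, and $T$ is a directed path.

Now let $T$ be an oriented path, and let $s\in\{0,\dots,m\}$ be the absolute difference between the heights of its two leaves. Let $q$ be a prime power dividing $m$. The vertices whose heights lie in a given class modulo $q$ are the tails of $m/q$ arcs and the heads of $m/q$ arcs, so their degrees in $T$ have an even sum. The leaves are the only vertices of odd degree, and hence they lie in the same class. Thus $q$ divides $s$. Since this holds for every $q$, we have $s\in\{0,m\}$.

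Suppose that $s=0$. Going from one leaf to the other, the path crosses each level upwards as often as downwards, so each level contains an even number of arcs. In particular $m$ is even. Let $q$ be the largest power of $2$ dividing $m$. Then each class modulo $q$ accounts for an odd number $m/q$ of arcs, a contradiction. Therefore $s=m$, and $T$ is a directed path.
\end{proof}

We shall also use the following standard fact. If $p$ is a prime and $\zeta\ne1$ is a complex root of unity whose order is a power of $p$, then the minimal polynomial of $\zeta$ is monic, has integer coefficients, and takes the value $p$ at $1$. Consequently, if $f\in\mathbb Z[z]$ and $f(\zeta)=0$, then $p$ divides $f(1)$.

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:degree} and \ref{thm:conn}}\label{sec:main}

For Theorem \ref{thm:main} we forbid all short cycles. Their total weight is small because the last arc of a cycle is determined by the others.

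\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $\ell=1$ is trivial, so let $\ell\ge2$. Let $D$ be an eulerian digraph with minimum outdegree $\delta\ge6\ell^4\ge4\ell^3(\ell+1)$. Let $\BB$ consist of all trails $v_0v_1\dots v_k$ such that $2\le k\le\ell$, the vertices $v_0,\dots,v_{k-1}$ are distinct, and $v_k=v_0$. Thus a cycle of length $k$ gives $k$ members of $\BB$, one for each starting vertex.

Fix an arc $a$ and integers $2\le k\le\ell$ and $1\le i\le k$. Consider the trails $B\in\BB$ with $k$ arcs whose $i$-th arc is $a$. Let $B'$ be obtained from $B$ by deleting the last arc if $i<k$, and the first arc if $i=k$. Since $B$ is closed and $D$ has no parallel arcs, $B'$ determines $B$. Moreover, $w(B)\le w(B')/\delta$. All the walks $B'$ have $k-1$ arcs and contain $a$ in the same position. By Proposition \ref{prop:walks}, the trails $B$ under consideration therefore have total weight at most $1/\delta$. Summing over $k$ and $i$, we obtain
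\[
\sum_{B\in\BB:\ a\in B}w(B)\le\sum_{k=2}^{\ell}\frac k\delta\le\frac{\ell(\ell+1)}{2\delta}\le\frac1{8\ell^2}.
\]

Theorem \ref{thm:tool} now gives an eulerian tour with no segment in $\BB$. If a segment with at most $\ell$ arcs repeated a vertex, then its shortest nonempty closed subsegment would belong to $\BB$. Hence the tour is $\ell$-step self-avoiding.
\end{proof}

It remains to exclude the oriented trees that are not directed paths. Let $m\ge2$ and let $n$ be a positive integer with $n\equiv1\pmod m$. Define $Q_{m,n}$ by taking disjoint sets $V_i$ of $n$ vertices, indexed modulo $m(m+1)$, and all arcs from $V_i$ to $V_{i+1}$ for each $i$. This digraph is eulerian, all its outdegrees equal $n$, and its number of arcs $m(m+1)n^2$ is divisible by $m$. It remains strongly connected after the deletion of fewer than $n$ vertices, and so it is $n$-arc-strong.

The next lemma adapts a cyclotomic argument from the theory of tilings of the integers; see Coven and Meyerowitz \cite{CM}.

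\begin{lemma}\label{lem:levels}
Let $T$ be an oriented tree with $m\ge2$ arcs. If $Q_{m,n}$ has a $T$-decomposition, then $T$ is uniform modulo every prime power dividing $m$.
\end{lemma}

\begin{proof}
Let $h(z)=\sum_j h_jz^j$, where $h_j$ is the number of arcs of $T$ of level $j$. Label each arc leaving $V_i$ by the element $z^i$ of $\mathbb Z[z]/(z^m-1)$. The labels of all arcs add up to $c(1+z+\dots+z^{m-1})$, where
\[
c=(m+1)n^2\equiv1\pmod m.
\]
Since $T$ is connected, the labels of any copy of $T$ add up to $z^th(z)$ for some $t$. A $T$-decomposition consists of $c$ copies. It therefore yields a polynomial $f\in\mathbb Z[z]$ with $f(1)=c$ and
\begin{equation}\label{eq:tiling}
f(z)h(z)\equiv c(1+z+\dots+z^{m-1})\pmod{z^m-1}.
\end{equation}

Let $q$ be a power of a prime $p$ that divides $m$, and let $\zeta\ne1$ satisfy $\zeta^q=1$. By \eqref{eq:tiling} we have $f(\zeta)h(\zeta)=0$. As $p$ does not divide $f(1)$, we have $f(\zeta)\ne0$, and so $h(\zeta)=0$.

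For $0\le r<q$, let $n_r$ be the number of arcs of $T$ whose level is $r$ modulo $q$. We have shown that $\sum_r n_rz^r$ vanishes at every $q$-th root of unity other than $1$. It is thus a constant multiple of $1+z+\dots+z^{q-1}$, which means that all the $n_r$ are equal.
\end{proof}

Trees with a branch vertex are excluded by a second construction. Let $R_{m,n}$ be obtained from a directed cycle $x_0x_1\dots x_{3m-1}x_0$ and disjoint copies $Q_0,\dots,Q_{3m-1}$ of $Q_{m,n}$ by identifying each $x_i$ with a vertex of $Q_i$. Then $R_{m,n}$ is eulerian, has minimum outdegree $n$, and its number of arcs is divisible by $m$.

\begin{lemma}\label{lem:leaves}
Let $T$ be an oriented tree with $m\ge2$ arcs. If $R_{m,n}$ has a $T$-decomposition, then $T$ is an oriented path.
\end{lemma}

\begin{proof}
Deleting an arc $a$ from $T$ leaves two components, the \emph{tail side} and the \emph{head side} of $a$. Let $\tau(a)\in\{0,\dots,m-1\}$ be the number of arcs on the tail side.

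Fix a $T$-decomposition. Let $T_i$ be the copy containing the arc $a_i=x_ix_{i+1}$, and let $r_i$ be the number of arcs on the tail side of $a_i$ in $T_i$. Take $j$ with $m\le j\le2m-1$, and put $Y=V(Q_1)\cup\dots\cup V(Q_j)$. The only arcs with exactly one end in $Y$ are $a_0$ and $a_j$. A connected subdigraph containing both of them contains at least $m+1$ arcs of the central cycle, so $T_0\ne T_j$.

It follows that the arcs inside $Y$ are partitioned into the head side of $a_0$ in $T_0$, the tail side of $a_j$ in $T_j$, and whole copies of $T$. Counting them modulo $m$ gives
\[
j-1\equiv(m-1-r_0)+r_j\pmod m,
\]
that is, $r_j\equiv r_0+j\pmod m$. As $j$ runs through $m$ consecutive integers, $\tau$ takes all of its $m$ possible values, and so it is injective. An arc incident with a leaf has $\tau\in\{0,m-1\}$. Hence $T$ has at most two such arcs, and it is an oriented path.
\end{proof}

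\begin{proof}[Proof of Theorems \ref{thm:degree} and \ref{thm:conn}]
If $T$ is a directed path, then Corollary \ref{cor:paths} shows that we may take $\delta=k=6m^4$.

Suppose that $T$ is not a directed path, so that $m\ge2$. If $T$ is an oriented path or $m$ is a prime power, then $Q_{m,n}$ has no $T$-decomposition, by Lemma \ref{lem:levels} and Proposition \ref{prop:uniform}. If $T$ is not an oriented path, then $R_{m,n}$ has no $T$-decomposition, by Lemma \ref{lem:leaves}. Since $n$ can be arbitrarily large, both theorems follow.
\end{proof}

Lemma \ref{lem:levels} does not exclude every tree with a branch vertex. For example, identify the middle vertices of two directed paths of lengths $2$ and $4$. The levels of the resulting tree contain $1,2,2,1$ arcs, so it is uniform modulo $2$ and modulo $3$. We do not know whether it decomposes all highly connected eulerian digraphs whose number of arcs is divisible by $6$.

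\section{Proof of Theorem \ref{thm:tool}}\label{sec:tool}

Throughout this section, $\ell$, $D$ and $\BB$ are as in Theorem \ref{thm:tool}. Given a set $U\subseteq A(D)$ of \emph{dummy} arcs, we call an eulerian tour \emph{$U$-good} if each of its segments that belongs to $\BB$ contains an arc of $U$. Let $N(U)$ be the number of $U$-good tours. A $U$-good tour stays good when $U$ is enlarged, and every tour is $A(D)$-good.

Our aim is to prove that $N(\emptyset)>0$. We shall show that returning one dummy arc to ordinary status destroys only a small proportion of the good tours.

\subsection{Switching at a vertex}

A \emph{transition at $v$} is a pair $(a,b)$ of arcs such that $a$ enters $v$ and $b$ leaves $v$. A tour \emph{uses} it if $b$ comes immediately after $a$. For a set $S$ of transitions, let $N(U,S)$ be the number of $U$-good tours that use every member of $S$.

To bound this number we exchange two consecutive closed subtrails based at the same vertex. This is a classical operation on eulerian tours (see \cite{P}), and similar switchings on Hamilton cycles appear in \cite{AFR}. It changes three transitions. We arrange that each new transition contains a dummy arc, and we choose the additional dummy arcs at random so that nearly $d(v)$ exchanges are available on average.

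\begin{lemma}\label{lem:switch}
Let $(a,b)$ be a transition at $v$, let $S$ be a set of transitions at vertices other than $v$, and let $U$ be a set of arcs containing $a$ and $b$. There is a set $X$ of $\ell$ arcs such that
\[
N\bigl(U,S\cup\{(a,b)\}\bigr)\le\frac{\ell}{\ell-1}\cdot\frac{N(U\cup X,S)}{d(v)}.
\]
\end{lemma}

\begin{proof}
Write $d=d(v)$, and let $\Omega$ be the set of tours counted on the left. Let $X$ be any set of $\ell$ arcs entering $v$, all different from $a$.

Take $\EE\in\Omega$ and read it from $b$ to $a$. Let $a_1,\dots,a_d=a$ be the arcs entering $v$ in order of appearance, and let $i=i(\EE,X)$ be the least index with $a_i\in X$. For each $j$ with $i<j<d$, write
\[
\EE=W_1W_2W_3,
\]
where $W_1$ begins with $b$ and ends with $a_i$, the trail $W_2$ ends with $a_j$, and $W_3$ ends with $a$. These are three nonempty closed trails based at $v$. Hence
\[
\EE'=W_1W_3W_2
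\]
is again an eulerian tour.

Only three transitions of $\EE'$ can fail to be transitions of $\EE$. The one from $W_1$ to $W_3$ contains $a_i$, the one from $W_3$ to $W_2$ contains $a$, and the one from $W_2$ to $W_1$ contains $b$. Thus every segment of $\EE'$ that avoids $U\cup X$ is a segment of $\EE$, and so $\EE'$ is $(U\cup X)$-good. All three changes take place at $v$, so $\EE'$ still uses every member of $S$.

For fixed $X$, the map $(\EE,j)\mapsto\EE'$ is injective. Indeed, when $\EE'$ is read from $b$, the trail $W_1$ ends with the first arc of $X$, the trail $W_3$ continues up to $a$, and the remainder is $W_2$. Therefore
\begin{equation}\label{eq:switch}
\sum_{\EE\in\Omega}\bigl(d-1-i(\EE,X)\bigr)\le N(U\cup X,S).
\end{equation}

Now choose $X$ uniformly at random. For each fixed $\EE$, the index $i(\EE,X)$ is the minimum of a uniformly random $\ell$-element subset of $\{1,\dots,d-1\}$, so its expectation is $d/(\ell+1)$. Since $d\ge\ell(\ell+1)$, the left side of \eqref{eq:switch} has expectation
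\[
\Bigl(d-1-\frac d{\ell+1}\Bigr)|\Omega|\ge\Bigl(1-\frac1\ell\Bigr)d\,|\Omega|.
\]
Some choice of $X$ attains at least this value, and it satisfies the lemma.
\end{proof}

Applying this at every internal vertex of a forbidden trail bounds the number of good tours that traverse it.

\begin{lemma}\label{lem:trail}
Let $B\in\BB$, and let $U$ be a set of arcs containing at least one arc of $B$. There is a set $U'\supseteq U$ with $|U'\setminus U|\le\ell^2-1$ such that the number of $U$-good tours having $B$ as a segment is at most $e\,w(B)\,N(U')$.
\end{lemma}

\begin{proof}
Let $B$ have $k$ arcs, and let $S$ be the set of its $k-1$ transitions. These lie at distinct vertices. The number that we wish to bound is at most $N(U\cup A(B),S)$.

Remove the members of $S$ one at a time using Lemma \ref{lem:switch}, each time adding the set $X$ to the dummy arcs. Let $U'$ be the final set of dummy arcs. Then
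\[
N(U\cup A(B),S)\le\Bigl(\frac{\ell}{\ell-1}\Bigr)^{k-1}w(B)\,N(U')\le e\,w(B)\,N(U'),
\]
because $k\le\ell$. Finally, $|U'\setminus U|\le(k-1)+(k-1)\ell\le\ell^2-1$.
\end{proof}

\subsection{Removing the dummy arcs}

Put $\varepsilon=1/\ell^2$.

\begin{lemma}\label{lem:count}
For every $U\subseteq A(D)$ and every $a\in U$, we have
\[
N(U)\le(1+\varepsilon)\,N(U\setminus\{a\}).
\]
\end{lemma}

\begin{proof}
We use downward induction on $|U|$, so we may assume the lemma for all proper supersets of $U$. This assumption is vacuous when $U=A(D)$. Applying it repeatedly gives
\begin{equation}\label{eq:induction}
N(U')\le(1+\varepsilon)^{|U'\setminus U|}N(U)\qquad\text{for all }U'\supseteq U.
\end{equation}

A tour that is $U$-good but not $(U\setminus\{a\})$-good has a segment $B\in\BB$ containing $a$. By Lemma \ref{lem:trail}, inequality \eqref{eq:induction} and the hypothesis on $\BB$,
\begin{align*}
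N(U)-N(U\setminus\{a\})
&\le e\,(1+\varepsilon)^{\ell^2-1}N(U)\sum_{B\in\BB:\ a\in B}w(B)\\
&\le\frac{e^2}{1+\varepsilon}\cdot\frac{\varepsilon}{8}\,N(U)\\
&\le\frac{\varepsilon}{1+\varepsilon}\,N(U).
\end{align*}
Here we used $(1+\varepsilon)^{\ell^2}\le e$ and $e^2<8$. Rearranging gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tool}]
Since $D$ is eulerian, we have $N(A(D))\ge1$. Removing the dummy arcs one by one and applying Lemma \ref{lem:count} each time, we get
\[
N(\emptyset)\ge(1+\varepsilon)^{-|A(D)|}N(A(D))>0.
\]
An $\emptyset$-good tour has no segment in $\BB$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFR} M. Albert, A. Frieze and B. Reed. Multicoloured Hamilton cycles. \emph{Electron. J. Combin.} 2 (1995), R10.

\bibitem{BT} J. Bar\'at and C. Thomassen. Claw-decompositions and Tutte-orientations. \emph{J. Graph Theory} 52 (2006), 135--146.

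\bibitem{BHLMT} J. Bensmail, A. Harutyunyan, T.-N. Le, M. Merker and S. Thomass\'e. A proof of the Bar\'at--Thomassen conjecture. \emph{J. Combin. Theory Ser. B} 124 (2017), 39--55.

\bibitem{BHLT} J. Bensmail, A. Harutyunyan, T.-N. Le and S. Thomass\'e. Edge-partitioning a graph into paths: beyond the Bar\'at--Thomassen conjecture. \emph{Combinatorica} 39 (2019), 239--263.

\bibitem{BMOW} F. Botler, G. O. Mota, M. T. I. Oshiro and Y. Wakabayashi. Decomposing highly edge-connected graphs into paths of any given length. \emph{J. Combin. Theory Ser. B} 122 (2017), 508--542.

\bibitem{CM} E. M. Coven and A. Meyerowitz. Tiling the integers with translates of one finite set. \emph{J. Algebra} 212 (1999), 161--174.

\bibitem{FJ} H. Fleischner and B. Jackson. Compatible Euler tours in eulerian digraphs. In \emph{Cycles and Rays}, Kluwer, 1990.

\bibitem{H} R. H\"aggkvist. Decompositions of complete bipartite graphs. In \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 1989.

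\bibitem{J} B. Jackson. On circuit covers, circuit decompositions and Euler tours of graphs. In \emph{Surveys in Combinatorics 1993}, Cambridge University Press, 1993.

\bibitem{KT} T. Klimo\v{s}ov\'a and S. Thomass\'e. Edge-partitioning 3-edge-connected graphs into paths. \emph{J. Combin. Theory Ser. B} 156 (2022).

\bibitem{KLM} C. Knierim, M. Larcher and A. Martinsson. Note on long paths in eulerian digraphs. arXiv:2103.05330.

\bibitem{Le} T.-N. Le. Locally self-avoiding eulerian tours. \emph{J. Combin. Theory Ser. B} 135 (2019); arXiv:1611.07486.

\bibitem{P} P. A. Pevzner. DNA physical mapping and alternating Eulerian cycles in colored graphs. \emph{Algorithmica} 13 (1995), 77--105.

\bibitem{R} M. Rosenfeld. Another approach to non-repetitive colorings of graphs of bounded degree. \emph{Electron. J. Combin.} 27 (2020), P3.43.

\bibitem{WW} I. M. Wanless and D. R. Wood. A general framework for hypergraph coloring. \emph{SIAM J. Discrete Math.} 36 (2022), 1663--1677.

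\end{thebibliography}

\end{document}
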